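\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Holography, Duality and the Topology\\[2mm] of Higher-Spin Backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I determine when bulk electric-magnetic duality induces the boundary double-trace
transformation $S$, for massless and partially massless gauge fields of every integer spin
on any smooth convex cocompact quotient $X$ of Euclidean AdS$_4$. I show that the
$S$-transform of the holographic 2-pt function at coupling $\tau$ equals the 2-pt function
at $-1/\tau$ up to an explicit operator of rank exactly $\dim H^2(X;V)$, where $V$ is the
flat bundle of Killing tensors. The correspondence is therefore exact on thermal AdS$_4$ and
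on all Schottky backgrounds, while it fails for every spin on the massless topological black
hole. For all depths but the maximal one, I also obtain the full $\tau$-dependence of the
holographically regularized one-loop determinant of the gauged boundary theory.
\end{abstract}

\section{Introduction}

Free gauge fields in four dimensions have an electric-magnetic duality. Three-dimensional
conformal field theories with a conserved current admit an operation $S$ that gauges the
current and, at large $N$, is the endpoint of a double-trace deformation
\cite{Witten03,LP03}. Petkou \cite{Petkou} showed that for a $U(1)$ field on AdS$_4$ the
former induces the latter, and conjectured the same for linearized higher-spin (HS) fields.
On AdS$_4$ itself this is by now understood for the graviton \cite{grav} and for massless
fields of any spin \cite{Vas12,GKPST,SvD}. The bulk duality is also known for partially
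massless fields \cite{PM}. Linearized HS fields, however, propagate on any background of
constant curvature, and one would like to know whether the correspondence survives there.
In this paper I settle this question for every integer spin, every depth and every oriented
conformally compact hyperbolic 4-manifold $X$.

The answer is topological. Let $K_\tau$ be the holographic 2-pt function at complex coupling
$\tau$, and let $V$ be the flat bundle whose parallel sections are the Killing tensors of
the field. I prove that $S(K_\tau)-K_{-1/\tau}$ has rank exactly $h=\dim H^2(X;V)$, and I
compute this operator in (\ref{main}). Hence the conjectured correspondence holds if and only
if $h=0$. I then derive the formula (\ref{oneloop}) for the one-loop determinant of the
gauged theory, which extends the $S^3$ result of \cite{GKPST} to all these boundaries.

For spin 1 the role of topology is familiar from the flux sums of \cite{Witten95}. In that
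case the rank statement is essentially the formula of Belishev and Sharafutdinov for Betti
numbers in terms of the Dirichlet-to-Neumann map, and the numbers $|\lambda_j|$ below are the
cosines of the Poincar\'e duality angles of DeTurck, Gluck and Shonkwiler \cite{BS}. The
linear algebra of Section 5 follows their pattern. Duality anomalies of linearized gravity,
viewed as a theory of vector-valued forms, were studied in \cite{BDKK}. Harmonic analysis
and Hodge theory on convex cocompact quotients were developed by Bunke and Olbrich
\cite{BO}. To my knowledge the results below are new for $s\geq2$ on nontrivial quotients.

\section{Higher-spin currents and double-trace deformations on conformally flat boundaries}

Let $\Gamma\subset SO_0(4,1)$ be a discrete, torsion-free, convex cocompact group with
nonempty domain of discontinuity $\Omega\subset S^3$. We set $X=\Gamma\backslash H^4$ and
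$M=\Gamma\backslash\Omega$. Then $\bar X=X\cup M$ is compact, and its boundary $M$ is closed,
conformally flat and possibly disconnected. Near any point of $M$ we have Poincar\'e
coordinates, in which $ds^2=(dz^2+dx^idx^i)/z^2$.

Fix a spin $s\geq1$ and a depth $1\leq t\leq s$. The depth is the number of derivatives in
the gauge transformation, so that $t=1$ is the massless case. Put
\begin{equation}
a=s-1\,,\qquad b=s-t\,.
\end{equation}
Let $V$ be the space of real traceless $SO(4,1)$ tensors whose Young diagram has rows of
lengths $a$ and $b$. Its dimension is
\begin{equation}
\dim V=\tfrac16(s-b)(s+b+1)(2s+1)(2b+1)\,,
\end{equation}
and the metric $(-++++)$ induces on it an invariant form $\ip{\,,\,}$. The action of
$\Gamma$ makes $V$ a flat bundle on $\bar X$ with connection $D$. Locally we use a constant
frame, in which $D=d$.

The dilatation about a boundary point $x$ grades $V$ by weights $-a\leq k\leq a$. The special
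conformal generators $\kappa_i(x)$ raise the weight by one and the translations $p_i$ lower
it. Let $V^k(x)$ be the sum of the weight spaces with weight at least $k$. A derivative maps
sections of $V^k$ to sections of $V^{k-1}$. On $V$-valued forms on $M$ we have the algebraic
operator
\begin{equation}
\partial^*=\iota(\partial_i)\,\kappa_i(x)\,,\qquad (\partial^*)^2=0\,.
\end{equation}
Denote its homology in form degree $p$ by $\cB_p$, and the projection
$\ker\partial^*\to\cB_p$ by $\pi$. We need the following facts from Kostant's theorem and
the Bernstein--Gelfand--Gelfand construction \cite{BGG}.
\begin{itemize}
\item[(B1)] $\cB_1$ and $\cB_2$ are bundles of symmetric traceless tensors of rank $s$. Their
sections are the sources $\varphi$ and the currents $J$, the latter of dimension $b+2$. The
product $\ip{\,\cdot\wedge\cdot\,}$ induces a nondegenerate pairing between them, whose
integral over $M$ we write as $\varphi\cdot J$.
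\item[(B2)] A section $\sigma$ of $\cB_p$ has a unique lift $L\sigma$ with
$\pi L\sigma=\sigma$ and $\partial^*L\sigma=\partial^*DL\sigma=0$. The map $L$ is a
differential operator. It is a chain map from the complex of operators $\pi DL$ to the
twisted de Rham complex, and an isomorphism on cohomology. For $p=0,1,2$ the operators
$\pi DL$ are the gauge transformation, the Cotton operator $C$ of order $2b+1$, and the
(partial) conservation law.
\item[(B3)] A 2-form $\beta$ with $\partial^*\beta=\partial^*D\beta=0$ takes values in $V^b$,
and it vanishes if $\pi\beta=0$.
\end{itemize}
Property (B3) holds also for distributions. Indeed, the nonzero component of $\beta$ of
lowest weight is annihilated by Kostant's algebraic Laplacian, whose kernel on 2-forms has
weight $b$ and represents $\cB_2$. From (B2) we have $DL\varphi=LC\varphi$. Thus
$\varphi\cdot C\varphi=\int_M\ip{L\varphi\wedge DL\varphi}$ is the linearized HS
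Chern--Simons functional.

Consider now a Gaussian generating functional $\exp(-\frac12\varphi\cdot K\varphi)$, where
the 2-pt kernel $K$ maps sources to currents. Following \cite{Witten03,LP03}, the operation
$T$ adds a Chern--Simons term. The operation $S$ multiplies by
$\exp(i\varphi\cdot C\tilde\varphi)$ and integrates over $\varphi$. They act as
\begin{equation}\label{ST}
T(K)=K+iC\,,\qquad S(K)=CK^{-1}C\,.
\end{equation}
The saddle point of the $S$ integral and the new current $\tilde J=S(K)\tilde\varphi$ obey
\begin{equation}\label{saddle}
K\varphi=iC\tilde\varphi\,,\qquad \tilde J=-iC\varphi\,.
\end{equation}
The large-$N$ resummation of a double-trace deformation with coupling $f$ gives
$K_f=K(1+fK)^{-1}$, so that
\begin{equation}\label{dt}
f-f^2K_f=(f^{-1}+K)^{-1}\,.
\end{equation}
Formally, then, $S(K)$ is the limit $f\to\infty$ of (\ref{dt}) with a Cotton operator on
each leg. Since $K$ has zero modes, both $S(K)$ and this limit need a justification, which
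we give in Section 5.

\section{Linearized HS gauge fields on quotients of AdS$_4$}

A point $y\in H^4\subset\mathbb R^{4,1}$ defines the reflection $\theta$ that reverses $y$,
and hence the positive metric $\ip{u,\theta v}$ on $V$. Pointwise norms $|\cdot|$, the $L^2$
product $(\,,\,)$ and adjoints will refer to this metric. At the point $(z,x)$, the norm of
a fixed vector of weight $k$ at $x$ is proportional to $z^k$. The connection splits as
\begin{equation}
D=\nabla+E\,,\qquad E=e^\mu P_\mu\,,
\end{equation}
where $\nabla$ is the Lorentz covariant exterior derivative and the $P_\mu$ are the boosts at
$y$, which are symmetric operators.

Under the stabilizer $SO(4)$ of $y$, the space $V$ contains each representation $(m_1,m_2)$
with $a\geq m_1\geq b\geq|m_2|$ exactly once. On the components $(a,\pm b)$ we have
$\theta=1$. Let $\cW^\pm\subset\Lambda^2_\pm\otimes V$ be the components of highest weight
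$(a+1,\pm(b+1))$, where $*=\pm1$ on $\Lambda^2_\pm$, and put $\cW=\cW^+\oplus\cW^-$. These
are the HS Weyl tensors. Because $\theta=1$ on $\cW$,
\begin{equation}\label{pos}
(\Phi,F)=\int_X\ip{\Phi\wedge *F}\qquad\mbox{for $F\in\cW$ and any 2-form $\Phi$}\,.
\end{equation}

In the frame-like formulation \cite{frame}, the field of spin $s$ and depth $t$ is a
$V$-valued 1-form $\omega$ with gauge symmetry $\delta\omega=D\epsilon$. Its field equations,
equivalent to the Fronsdal or partially massless equations, are
\begin{equation}\label{eom}
F\equiv D\omega\in\cW\,,\qquad D{*F}=0\,.
\end{equation}
For $t<s$ the second equation follows from the first, since the two chiral parts of $DF$ lie
in different components of $V$.

The observation that makes a general $X$ tractable is that the condition $F\in\cW$ is
automatic for square-integrable harmonic forms. We first show that on 2-forms
\begin{equation}\label{alg}
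\ker(EE^*+E^*E)=\cW\,.
\end{equation}
The commutators $[P_\mu,P_\nu]=M_{\mu\nu}$ are the rotation generators. Therefore
\begin{equation}
EE^*+E^*E=P_\mu P_\mu+\sum_{\mu<\nu}M^{\Lambda}_{\mu\nu}M^{V}_{\mu\nu}\,,
\end{equation}
where the superscripts indicate the action on form indices and on $V$. On the component
$(m_1,m_2)$ the first term is a difference of Casimirs,
$a(a+3)+b(b+1)-m_1(m_1+2)-m_2^2$. On $\Lambda^2_+$ the second term couples the spin
$j=(m_1+m_2)/2$ to spin 1. It equals $-2j$, $2$, $2j+2$ for total spin $j+1$, $j$, $j-1$
respectively. The lowest eigenvalue thus occurs at total spin $j+1$ and equals
\begin{equation}
(a-m_1)(a+m_1+3)+(b-m_2)(b+m_2+1)\geq0\,.
\end{equation}
It vanishes only for $(m_1,m_2)=(a,b)$, which gives $\cW^+$. Reversing the orientation gives
$\cW^-$, and (\ref{alg}) follows.

Let $\cH$ be the space of square-integrable 2-forms with $DF=D^*F=0$. Since $E$ is parallel,
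we have the Matsushima--Murakami identity \cite{MM}
\begin{equation}
DD^*+D^*D=(\nabla\nabla^*+\nabla^*\nabla)+(EE^*+E^*E)\,.
\end{equation}
Take its expectation value on $\chi_nF$, where $F\in\cH$ and $\chi_n\to1$ are compactly
supported cutoffs with $\sup|d\chi_n|\to0$. The left side tends to zero and both terms on
the right are nonnegative. Hence $EF=E^*F=0$, that is, $F\in\cW$. As
$D^*=-*\theta D\theta\,*$, we conclude that
\begin{equation}\label{H}
\cH=\{F\in L^2:\ F\in\cW,\ \ DF=D{*F}=0\}\,.
\end{equation}
In particular $*$ acts on $\cH$ and splits it as $\cH^+\oplus\cH^-$.

The algebraic condition also has a useful boundary limit. In Poincar\'e coordinates the
boosts along the boundary are $(z^{-1}\kappa_i+zp_i)/2$, with a suitable normalization of the
generators. The radial boost $P_z$ is the dilatation about $x$. Thus
\begin{equation}\label{Estar}
E^*=\tfrac12\,\iota(\partial_i)(\kappa_i+z^2p_i)+z\,\iota(\partial_z)P_z\,.
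\end{equation}
This operator is smooth up to $z=0$, where it becomes $\frac12\partial^*$.

Finally, the actions of \cite{frame} and their $\theta$-terms are quadratic in $F$ with
Lorentz invariant coefficients. The representations $\cW^\pm$ are irreducible and
inequivalent, so on shell any such action reduces to
\begin{equation}\label{action}
I=\frac12\int_X\ip{F\wedge G}\,,\qquad G=\tau_2\,{*F}+i\tau_1F\,.
\end{equation}
This defines $\tau=\tau_1+i\tau_2$. We take $\tau_2>0$; the other sign only reverses the
overall sign of $I$. The variation of $I$ among solutions is
$\int_M\ip{\delta\omega\wedge G}$, so $G$ is the radial momentum conjugate to $\omega$.

\section{The Dirichlet problem and the holographic 2-pt function}

Our asymptotic condition is that $\omega$ be smooth on $\bar X$ in a constant frame. Let
$\cF$ be the space of 2-forms that are smooth on $\bar X$ and satisfy $F\in\cW$ and
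$DF=D{*F}=0$ on $X$. The Hodge star on 2-forms is conformally invariant, so it extends to
$\bar X$ and acts on $\cF$. The form $\ip{F\wedge*F}$ is then smooth on $\bar X$. Hence
$\cF\subset\cH$ and the action (\ref{action}) needs no counterterms. For $F\in\cF$ the
pull-back $F|_M$ is closed, and it is annihilated by $\partial^*$ because of (\ref{Estar}).
By (B2) it equals $LJ$ for a conserved current $J$, which we denote by $\pi F$.

We will show that {\it for every source $\varphi$ there is a solution of (\ref{eom}) with
$\omega|_M=L\varphi$, and its curvature $F_\varphi$ is unique.}

Call a closed 2-form $\Phi$ {\it admissible} if it is smooth on $\bar X$, square-integrable,
and $\Phi|_M=LJ$ for some $J$. By (B3), the pull-back of $LJ$ along a collar of $M$ has norm
$O(z^{b+2})$, which is square-integrable against $z^{-4}dz\,d^3x$. This has two consequences.
First, by (B2), every class in $H^2(X;V)$ has an admissible representative. Second, if
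$\omega_0$ is the pull-back of $L\varphi$ along a collar times a cutoff, then $D\omega_0$ is
admissible. Let $\Pi$ be the orthogonal projection onto $\cH$. We claim that for admissible
$\Phi$
\begin{equation}\label{key}
F\equiv\Pi\Phi\in\cF\,,\qquad F-\Phi=D\alpha\quad\mbox{with $\alpha$ smooth on $\bar X$ and }
\alpha|_M=0\,.
\end{equation}

Since $\Phi$ is closed, the Hodge--Kodaira decomposition shows that $F-\Phi$ is an $L^2$
limit of forms $D\alpha_n$ with $\alpha_n$ compactly supported in $X$. Therefore
\begin{equation}\label{orth}
\int_X\ip{\Phi'\wedge(F-\Phi)}=0\qquad\mbox{for every admissible }\Phi'\,.
\end{equation}
The rest of the argument uses only (\ref{orth}) and $F\in\cH$.

Work in a Poincar\'e chart and a constant frame. By (\ref{H}) and conformal invariance, $F$
is a collection of ordinary Maxwell fields on a flat half-space, so its Cartesian components
are harmonic functions. Square-integrability and the mean value property bound them by
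$O(z^{-a-2})$. For a test function $u(x)$ and every $m$ we then have
\begin{equation}
\partial_z^{2m}\int F_{\mu\nu}\,u\,d^3x=\int F_{\mu\nu}\,(-\partial_i\partial_i)^mu\,d^3x
=O(z^{-a-2})\,.
\end{equation}
Integrating in $z$, we see that $F(z,\cdot)$ extends to $z=0$ as a smooth function of $z$
with values in distributions.

Let $\beta$ be the tangential part of $F-\Phi$ at $z=0$. It is closed, and
$\partial^*\beta=0$ by (\ref{Estar}). In (\ref{orth}) choose $\Phi'=D(\chi(z)L\varphi')$,
with $\varphi'$ supported in the chart and $\chi=1$ near $z=0$. Applying Stokes' theorem on
$z\geq\varepsilon$ and letting $\varepsilon\to0$, we get
$\int_M\ip{L\varphi'\wedge\beta}=0$. Hence $\pi\beta=0$ by (B1), and $\beta=0$ by (B3).

The harmonic functions $F_{ij}$ thus have smooth boundary values. Subtract the Poisson
integral of these values, cut off to the chart, and extend the difference as an odd function
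of $z$. Weyl's lemma shows that $F_{ij}$ is smooth up to $z=0$. The equation
$\partial_zF_{zi}=-\partial_jF_{ji}$ gives the same for $F_{zi}$. So $F\in\cF$ and
$(F-\Phi)|_M=0$. By (\ref{orth}), the class of $F-\Phi$ in $H^2(\bar X,M;V)$ pairs to zero
with all of $H^2(X;V)$. It vanishes by Poincar\'e--Lefschetz duality, and (\ref{key}) is
proved.

Taking $\Phi=D\omega_0$ we obtain the desired solution $\omega=\omega_0+\alpha$. Its
curvature is unique, because $\omega|_M=0$ implies $(F,F)=\int_M\ip{\omega\wedge*F}=0$.

We record three by-products.
\begin{itemize}
\item[(a)] {\it The curvatures $F_\varphi$ form the subspace $\cF_0$ of exact elements of
$\cF$.} If $F=D\omega\in\cF$, then $D(\omega|_M)=L\pi F$. Since $L$ is an isomorphism on
cohomology, $\omega|_M=L\varphi+D\epsilon$ for some $\varphi$ and $\epsilon$. Extending
$\epsilon$ to $\bar X$ and using uniqueness gives $F=F_\varphi$.
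\item[(b)] {\it $\cF$ is dense in $\cH$.} If $F\in\cH$ is orthogonal to $\cF$, then
$\int\ip{\Phi'\wedge F}=(*\Pi\Phi',F)=0$ for all admissible $\Phi'$. This is (\ref{orth})
with $\Phi=0$. Hence $F\in\cF$, and so $F=0$.
\item[(c)] {\it Every $F\in\cF$ has the standard fall-off $|F|=O(z^{b+2})$.} By (B3) for $F$
and $*F$, all components of $F$ lie in $V^b(x)$ at $z=0$. Maxwell's equations trade each
$\partial_z$ for a tangential derivative, so the $m$-th Taylor coefficient in $z$ lies in
$V^{b-m}(x)$. Every term of the Taylor expansion, and the remainder at sufficiently high
order, therefore has norm $O(z^{b+2})$.
\end{itemize}

The magnetic part of the Weyl tensor at the boundary is $\pi F_\varphi=C\varphi$. Its
electric part defines the Dirichlet-to-Neumann map $\Lambda\varphi=\pi(*F_\varphi)$. Stokes'
theorem and (\ref{pos}) give
\begin{equation}\label{forms}
\varphi'\cdot\Lambda\varphi=(F_{\varphi'},F_\varphi)\,,\qquad
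\varphi'\cdot C\varphi=(F_{\varphi'},*F_\varphi)\,.
\end{equation}
The on-shell action is thus $\frac12\varphi\cdot K_\tau\varphi$, with the 2-pt kernel
\begin{equation}\label{K}
K_\tau=\tau_2\Lambda+i\tau_1C\,.
\end{equation}
From now on we allow complex sources and extend all products bilinearly.

\section{Double-trace deformations and duality in the presence of fluxes}

The HS counterpart of the generating functional of \cite{Petkou} is
$i\int\ip{\omega\wedge D\tilde\omega}$, integrated over a radial slice. It generates the
canonical transformation $G=iD\tilde\omega$, $\tilde G=-iD\omega$, whose covariant form is
\begin{equation}\label{dual}
\tilde F=-iG=\tau_1F-i\tau_2\,{*F}\,,\qquad \tilde G=-iF\,.
\end{equation}
Using $*^2=1$, one checks that $\tilde G$ is the momentum (\ref{action}) of $\tilde F$ at
the coupling $-1/\tau=(-\tau_1+i\tau_2)/|\tau|^2$. The form $\tilde F$ belongs to $\cF$, but
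it has a global potential only if the electric flux $[*F]\in H^2(X;V)$ vanishes. When it
does, $\tilde F=F_{\tilde\varphi}$ by (a), and the boundary value of (\ref{dual}) is
\begin{equation}
K_\tau\varphi=iC\tilde\varphi\,,\qquad K_{-1/\tau}\tilde\varphi=-iC\varphi\,.
\end{equation}
These are the equations (\ref{saddle}) of the $S$ operation. It remains to find out how many
sources carry flux, and what $S$ does to them.

We will show the following. {\it Let $h=\dim H^2(X;V)$. The sources with vanishing electric
flux form a subspace of codimension exactly $h$. For every $\tau$ the kernel $S(K_\tau)$ is
well defined, and}
\begin{equation}\label{main}
\boxed{\;S(K_\tau)=K_{-1/\tau}-\frac{\tau_2^2}{|\tau|^2}\sum_{j=1}^{h}
\frac{1-\lambda_j^2}{\tau_2+i\tau_1\lambda_j}\;J_j\otimes J_j\;}
\end{equation}
{\it where the $J_j$ are linearly independent conserved currents and $-1<\lambda_j<1$. Both
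are independent of $\tau$. The numbers $-\lambda_j$ are the eigenvalues of the intersection
form on $H^2(\bar X,M;V)$ with respect to the $L^2$ norm of harmonic representatives. In
particular, $S(K_\tau)=K_{-1/\tau}$ for one $\tau$, or equivalently for all $\tau$, if and
only if $H^2(X;V)=0$.}

Let $\cR=\{R\in\cF:\ R|_M=0\}$. The map $\cR\to H^2(\bar X,M;V)$ is onto, by (\ref{key})
applied to compactly supported representatives. It is injective, since $R=D\alpha$ with
$\alpha|_M=0$ implies $(R,R)=0$. By Poincar\'e--Lefschetz duality, $\dim\cR=h$. Moreover,
$(F,*R)=\int\ip{F\wedge R}$ is the duality pairing of the classes of $F\in\cF$ and
$R\in\cR$. Hence, within $\cF$,
\begin{equation}\label{perp}
\cF_0=(*\cR)^\perp\,.
\end{equation}
Next we note that
\begin{equation}\label{ucp}
\cR\cap*\cR=0\,.
\end{equation}
Indeed, all components of a form in this intersection vanish at $z=0$, and by Maxwell's
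equations so do their normal derivatives. Harmonic functions with vanishing Cauchy data are
zero, so the form vanishes near $M$. By analyticity it vanishes on all of $X$.

Choose a real orthonormal basis $R_j$ of $\cR$ that diagonalizes the intersection form,
\begin{equation}
(R_i,*R_j)=-\lambda_j\delta_{ij}\,.
\end{equation}
As $*$ is an isometry, $|\lambda_j|\leq1$. Equality would give $*R_j=\pm R_j$, which
(\ref{ucp}) forbids. We may therefore define
\begin{equation}
U_j=\frac{R_j+\lambda_j\,{*R_j}}{\sqrt{1-\lambda_j^2}}\,,
\end{equation}
and a direct computation gives
\begin{equation}
(U_i,*R_j)=0\,,\qquad (U_i,U_j)=\delta_{ij}\,,\qquad (U_i,*U_j)=\lambda_j\delta_{ij}\,.
\end{equation}
By (\ref{perp}) we have $U_j=F_{\varphi_j}$ for some sources $\varphi_j$. Set
$J_j=\Lambda\varphi_j$. These currents are independent because
$\varphi_i\cdot J_j=\delta_{ij}$.

Let $\cF_1$ be the orthogonal complement of $\cR\oplus*\cR$ in $\cF$. It is invariant under
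$*$. By (\ref{perp}) it equals $\cF_0\cap*\cF_0$, the space of solutions with no electric
flux. The $U_j$ and $*R_j$ together span $\cR\oplus*\cR$, so we have the orthogonal
decomposition
\begin{equation}\label{split}
\cF_0=\cF_1\oplus{\rm span}\{U_1,\dots,U_h\}\,.
\end{equation}
This proves the statement about the codimension.

Now let $A$ be the operator on $\cF_0$ given by $*$ followed by the orthogonal projection
onto $\cF_0$. On $\cF_1$ it equals $*$ and has eigenvalues $\pm1$, while
$AU_j=\lambda_jU_j$. By (\ref{forms}), the equation $K_\tau\varphi=C\tilde\varphi$ is
equivalent to
\begin{equation}
(\tau_2+i\tau_1A)F_\varphi=AF_{\tilde\varphi}\,.
\end{equation}
This always has a unique solution $F_\varphi\in\cF_0$, which determines
$C\varphi=\pi F_\varphi$. Thus $S(K_\tau)=CK_\tau^{-1}C$ is well defined, and
\begin{align}
\varphi'\cdot S(K_\tau)\varphi&=\Big(F_{\varphi'},\frac{A^2}{\tau_2+i\tau_1A}F_\varphi\Big)\,,\\
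\varphi'\cdot K_{-1/\tau}\varphi&=\Big(F_{\varphi'},\frac{\tau_2-i\tau_1A}{|\tau|^2}F_\varphi\Big)\,.
\end{align}
The difference of the two operators on the right is
\begin{equation}
-\frac{\tau_2^2}{|\tau|^2}\,\frac{1-A^2}{\tau_2+i\tau_1A}\,.
\end{equation}
It vanishes on $\cF_1$. Since $(U_j,F_\varphi)=\varphi\cdot J_j$, we arrive at (\ref{main}).

Let us check that (\ref{main}) is indeed the endpoint of the double-trace deformation. Use a
metric on $M$ to identify sources and currents. By (\ref{forms}),
$|\bar\varphi\cdot C\varphi|\leq\bar\varphi\cdot\Lambda\varphi$. Hence $K=K_\tau$ is
sectorial on $L^2(M)$. Its Friedrichs extension is maximal accretive \cite{Kato} and remains
symmetric for the bilinear pairing. Consequently $\|K(\varepsilon+K)^{-1}\|\leq2$ for
$\varepsilon=1/f>0$. Writing $C\tilde\varphi=K\varphi$ and $C\tilde\varphi'=K\varphi'$, we
find
\begin{equation}
C\tilde\varphi'\cdot(\varepsilon+K)^{-1}C\tilde\varphi
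=\varphi'\cdot K\varphi-\varepsilon\,\varphi'\cdot K(\varepsilon+K)^{-1}\varphi
=\tilde\varphi'\cdot S(K)\tilde\varphi+O(1/f)\,.
\end{equation}

The result extends to the whole duality group. Real shifts and positive rescalings of $\tau$
act exactly on (\ref{K}), and in particular $T(K_\tau)=K_{\tau+1}$. Any other element of
$SL(2,\mathbb R)$ is a product of these with a single $S$. It therefore maps $K_\tau$ to the
kernel at the transformed coupling, up to an operator of rank exactly $h$. Thus
$SL(2,\mathbb Z)$ acts on the family $K_\tau$ by M\"obius transformations precisely when
$h=0$.

\section{The one-loop determinant of the gauged boundary theory}

The Gaussian integral that defines $S$ also produces a determinant $Z(\tau)$. The zero modes
of $K_\tau$, the ghosts and the gauge volume do not depend on $\tau$. The remaining modes are
labelled by $\cF_0$, so
\begin{equation}
\frac{Z(\tau)}{Z(i)}=\exp\Big[-\tfrac12{\rm Tr}\log(\tau_2+i\tau_1A)\Big]\,.
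\end{equation}
We define the trace holographically. For an orthonormal eigenbasis $F_n$ of $A$, we weight
each eigenvalue by the density $|F_n(y)|^2$ and sum over $n$. We then integrate over
$\rho>\varepsilon$, with $\rho$ a geodesic boundary defining function, and keep the finite
part as $\varepsilon\to0$. We will show that {\it with this regularization, for all $t<s$,}
\begin{equation}\label{oneloop}
\boxed{\;\frac{Z(\tau)}{Z(i)}=|\tau|^{\,h-\frac12\chi(X)\dim V}\,
\prod_{j=1}^h(\tau_2+i\tau_1\lambda_j)^{-1/2}\;}
\end{equation}
{\it where $\chi(X)$ is the Euler characteristic.}

Let $\nu_\pm$ be the dimensions of $\cH^\pm$, regularized in the same way. By (\ref{ucp}),
each chiral half of $\cR\oplus*\cR$ has dimension $h$. By (b) and (\ref{split}), the
eigenvalues $A=\pm1$ then have regularized multiplicities $\nu_\pm-h$. Hence (\ref{oneloop})
follows once we prove
\begin{equation}\label{nu}
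\nu_+=\nu_-=\tfrac12\chi(X)\dim V\,.
\end{equation}
We use the method of images, as in the classical dimension formulas for automorphic forms.
Three known results are needed.
\begin{itemize}
\item[(i)] On $H^4$, the spaces $\cH^\pm$ are the two discrete series representations with
the infinitesimal character of $V$. The kernels $B^\pm(y,y')$ of their orthogonal
projections satisfy ${\rm tr}\,B^\pm(y,y)=3\dim V/8\pi^2$ \cite{L2}.
\item[(ii)] The orbital integral of an $SO(4)$-finite matrix coefficient of a discrete series
representation vanishes at every semisimple element that is not elliptic. This is the
Selberg principle \cite{HC}.
\item[(iii)] The renormalized volume of $X$ is $4\pi^2\chi(X)/3$ \cite{Anderson}.
\end{itemize}

Work in the ball model with centre $o$, and drop the superscript on $B$. An $SO(4)$-finite
solution of the equations in (\ref{H}) has harmonic polynomials as components, so it belongs
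to $\cF$. This applies to the columns of $B(\cdot,o)$. By (c) and homogeneity,
\begin{equation}\label{decay}
\|B(y,y')\|\leq{\rm const}\cdot e^{-(b+2)d(y,y')}\,.
\end{equation}
Furthermore, $B$ reproduces any solution $F$ of the same chirality for which
$\int B(o,y)F(y)$ converges absolutely. To see this, project $F$ onto the $SO(4)$-type of
the fibre $\cW^\pm$ at $o$. The projection changes neither the integral nor $F(o)$, and its
result is polynomial and hence lies in $\cH^\pm$. By homogeneity the same holds at any point.

Let ${\cal D}$ be a Dirichlet domain for $\Gamma$ and put $r(y)=1-|y|^2$. The closure of
${\cal D}$ is compact in $H^4\cup\Omega$, and its images accumulate only on the limit set.
Thus, for all but finitely many $\gamma$ and all $y,y'\in{\cal D}$, the Euclidean distance
$|y-\gamma y'|$ is bounded below and $r(\gamma y')\leq{\rm const}\cdot e^{-d(o,\gamma o)}r(y')$.
The formula $\cosh d(y,y')=1+2|y-y'|^2/r(y)r(y')$ and (\ref{decay}) give
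\begin{equation}\label{images}
\|B(y,\gamma y')\|\leq{\rm const}\cdot\big[r(y)\,r(y')\,e^{-d(o,\gamma o)}\big]^{b+2}\,.
\end{equation}
For $y=y'$ this holds for every $\gamma\neq1$, since such a $\gamma$ has no fixed point in
the closure of ${\cal D}$.

The series $\sum_\gamma e^{-3d(o,\gamma o)}$ converges because $\Omega$ is not empty, and
$t<s$ means $b+2\geq3$. Hence
\begin{equation}
B_X(y,y')=\sum_{\gamma\in\Gamma}B(y,\gamma y')\,\gamma
\end{equation}
converges absolutely, and the sum of the norms is square-integrable on ${\cal D}$ in either
variable. The columns of $B_X$ therefore lie in $\cH^\pm(X)$. Unfolding the integral over
${\cal D}$ shows that $B_X$ reproduces every element of $\cH^\pm(X)$. So $B_X$ is the kernel
of the orthogonal projection, and $\nu_\pm$ is the finite part of $\int{\rm tr}\,B_X(y,y)$.

By (i) and (iii), the term $\gamma=1$ contributes $\frac12\chi(X)\dim V$. By (\ref{images}),
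the sum of the other terms is absolutely integrable against the measure $r^{-4}d^4y$. We may
group it into conjugacy classes. Every $\gamma\neq1$ is loxodromic, and its centralizer in
$\Gamma$ is cocompact in its centralizer in $SO_0(4,1)$. Each class thus gives a finite
volume times an orbital integral, which vanishes by (ii). This proves (\ref{nu}) and
(\ref{oneloop}).

\section{Three families of backgrounds}

As $X$ is aspherical, $H^2(X;V)$ is the group cohomology $H^2(\Gamma;V)$. By the exact
sequence of the pair $(\bar X,M)$, the number of vanishing $\lambda_j$ is the rank of the
restriction $H^2(X;V)\to H^2(M;V)$.

Suppose first that $\Gamma$ is free of rank $g$. This covers AdS$_4$, thermal AdS$_4$ with
any imaginary angular potential, and all Schottky quotients. Then $h=0$, and the duality is
exact for every spin and depth. For $t<s$,
\begin{equation}
Z(\tau)/Z(i)=|\tau|^{\frac12(g-1)\dim V}\,.
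\end{equation}
The case $g=0$ provides a check. On the round $S^3$ each tensor harmonic occurs once, so
$\Lambda$ and $C$ commute, and $A^2=1$ gives $\Lambda=|C|$. This is the familiar form of the
correlator \cite{LP03}. For $t=1$ the free energy changes by
$\frac16s(4s^2-1)\log|\tau|$, in agreement with \cite{GKPST}. More generally, the
zeta-regularized number of non-gauge harmonics of one chirality is
\begin{equation}
\sum_{m=b+1}^{s}\sum_{n>s}(n^2-m^2)
=\frac{2s+1}{6}\sum_{m=b+1}^{s}\big[3m^2-s(s+1)\big]=\tfrac12\dim V\,,
\end{equation}
which matches (\ref{nu}).

Next let $\Gamma\subset SO_0(2,1)$ be the group of a closed hyperbolic surface $\Sigma$.
Then $X\simeq\Sigma\times\mathbb R^2$ is the massless topological black hole, with
$M=\Sigma\times S^1$. Poincar\'e duality on $\Sigma$ gives $h=\dim V^\Gamma$. Since $\Gamma$
is Zariski dense in $SO_0(2,1)$, this is the number of $SO(3)$ singlets in $V$. There is one
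for each component $(m_1,0)$ with $b\leq m_1\leq a$, and therefore
\begin{equation}
h=t\,.
\end{equation}
The restriction to $M$ is injective, so all $\lambda_j$ vanish. Thus the correspondence
fails by exactly one mode for a massless field of any spin. For $s=2$ this mode is the change
of temperature, which changes the energy while keeping the boundary conformally flat.

Finally, the failure need not be due to boundary charges. Take a closed oriented hyperbolic
4-manifold $Y$ with a two-sided, nonseparating, totally geodesic hypersurface
\cite{Millson}. Cut $Y$ along it, glue $n$ copies in a chain, and attach a funnel to each
end. The resulting $X$ has $\chi(X)=n\chi(Y)$ with $\chi(Y)>0$, while $M$ does not depend on
$n$. The twisted Euler characteristic gives $h\geq(n\chi(Y)-1)\dim V$. On the other hand,
$\dim H^2(M;V)\leq c\dim V$, where $c$ is the number of triangles in a triangulation of $M$.
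Hence at least $(n\chi(Y)-1-c)\dim V$ of the $\lambda_j$ are nonzero. For fixed large $n$,
the rank of the correction in (\ref{main}) grows like $s^3$ for massless fields.

\section{Discussion}

The bulk duality of a linearized HS field induces the boundary double-trace transformation
on exactly those solutions that carry no electric flux. Equation (\ref{main}) accounts for
all the others. It can also be read in the opposite direction. The operators $K_\tau$ and
$C$ are boundary data, so the 2-pt function of a spin-$s$ current determines $\dim H^2(X;V)$
and the signature of the twisted intersection form of the bulk.

For a compact $U(1)$ field, the duality is restored by summing over the lattice of fluxes
\cite{Witten95}. For $s\geq2$ the linearized theory provides no such lattice, and it would be
interesting to know whether a nonlinear completion does. The analysis here is confined to
free bosonic fields on backgrounds without cusps. The determinant (\ref{oneloop}) has been
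established only for $t<s$ and in the holographic regularization, which I have compared with
the boundary zeta function only on $S^3$. The relation (\ref{main}) involves no
regularization and holds at every depth.

\end{document}
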